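\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\str}{\mathrm{Str}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\title{The DBI Action, Closed String Exchange\\ and Absorption by Three-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The DBI action is known to give only half of the leading logarithmic correction to the supergravity cross section for s-wave absorption by D3-branes. It is shown that the other half comes from a closed string diagram which survives the large $N$ scaling limit. We compute both contributions for every partial wave, at leading order in the 't~Hooft coupling. Their sum is the supergravity coefficient, with no adjustable parameter. The two contributions are equal, and their equality is the condition for the logarithm to be independent of the location of the brane. For the s-wave the equality is shown to hold at finite $N$ as well.
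\end{abstract}

\section{Introduction}

The absorption of a bulk particle by $N$ coincident D3-branes can be computed from the wave equation in the three-brane geometry, or from the couplings of the gauge theory to supergravity in flat space. At lowest order in the energy the answers agree \cite{ik,ktv}, and this was one of the steps towards the AdS/CFT correspondence \cite{jm,gkp,ew}. A framework for going beyond lowest order was proposed by de Alwis \cite{da}. He took the action to be
\begin{equation}\label{total}
S=S_{\rm sugra}[\Phi]+S_{\rm DBI}[\Phi,A],
\end{equation}
where $\Phi$ denotes the bulk fields and $A$ the fields on the brane. He observed that every term of the DBI action survives as $\alpha'\to0$ with $R^4=4\pi gN\alpha'^2$ fixed, so that these terms should be visible at energies of order $1/R$. He also obtained the ansatz of \cite{gkp,ew} from an assumption that he left unproved, namely that the effective action does not depend on the radius at which the brane is placed.

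The first correction to the absorption probability provides a quantitative test. For the $\ell$-th partial wave of the dilaton at energy $\omega$, and with $p=\ell+2$, supergravity gives \cite{ghkk,gh,rvr}
\begin{equation}\label{sugra}
P_\ell=P^{(0)}_\ell\Big[1+b_\ell\,(\omega R)^4\log(\omega R)+O\big((\omega R)^4\big)\Big],
\qquad b_\ell=-\frac{1}{p(p^2-1)},
\end{equation}
where $P^{(0)}_\ell=4\pi^2(\omega R/2)^{4p}/[p!\,(p-1)!]^2$.

So far the DBI action has failed this test. Gubser, Hashimoto, Klebanov and Krasnitz \cite{ghkk} found that the Abelian $F^4$ term gives a logarithm of the right form but with $3/4$ of the coefficient $b_0$. Rastelli and Van Raamsdonk \cite{rvr} corrected the colour factor and obtained exactly $1/2$ of it. They reproduced the ratios $b_\ell/b_0$ from three-point functions computed in AdS, but had to fit the coefficient of the $F^4$ operator to $b_0$, and suggested that this coefficient doubles between weak and strong coupling. They also noted that a direct gauge theory calculation for $\ell>0$ would need the scalar and fermion terms of the operator. To our knowledge the factor of two has not been explained since (see \cite{cpr} for a later account of the subject). As for independence of the location, Sato and Tsuchiya \cite{st} showed that the Abelian DBI action solves the radial Hamilton--Jacobi equation for constant fields. That result does not involve loops on the brane.

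In this paper we show that (\ref{total}) passes the test exactly. Let $T$ be the tension of one brane and $\kappa$ the gravitational coupling. At large $N$ and leading order in $gN$ we find
\begin{equation}\label{main}
\frac{P_\ell}{P^{(0)}_\ell}=1-\frac4\pi\Big[\delta_o\log\frac{\omega}{\mu_o}+\delta_c\log\frac{\omega}{\mu_c}\Big]+\dots
\end{equation}
with
\begin{equation}\label{phases}
\delta_o=\frac{N\,\omega^4}{16\pi T\,p(p^2-1)},\qquad
\delta_c=\frac{\kappa^2NT\,\omega^4}{16\pi^2\,p(p^2-1)} .
\end{equation}
Here $\mu_o$ and $\mu_c$ are subtraction scales, and the dots denote terms in $\omega^4$ without $\log\omega$ and terms of higher order in $\omega$. The quantity $\delta_o$ is the phase shift of the outgoing open strings due to the quartic DBI vertex. The quantity $\delta_c$ is the phase shift of the incoming closed string in the field of the brane tension. It is this second term that was missing from the world volume calculations. For D3-branes $\kappa^2T^2=\pi$ \cite{jp}, so the two phases are equal and each supplies half of $b_\ell$.

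Several of the ideas we use are borrowed. Logarithmic running of brane couplings due to classical bulk fields was studied by Goldberger and Wise \cite{gw}. The relation between logarithms and phase shifts goes back to Watson's theorem, and was developed for form factors in \cite{chw} and for black hole multipoles in \cite{ilpz}. The two regions of the supergravity calculation are already seen to contribute equally in the matched expansions of \cite{ghkk}. What is new is the identification of the DBI loop with only one of them, its evaluation for all $\ell$, and the resulting agreement.

\section{Large N limit of the absorption amplitude}

We work in the Einstein frame, with $2\kappa^2=(2\pi)^7g^2\alpha'^4$ and $T^{-1}=(2\pi)^3g\alpha'^2$. The brane action is
\begin{equation}\label{dbi}
S_{\rm DBI}=-T\int d^4x\;\str\sqrt{-\det\big[G_{\mu\nu}+e^{-\phi/2}(f+B)_{\mu\nu}\big]}+S_{\rm WZ},
\qquad f=2\pi\alpha'F .
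\end{equation}
The bulk fields are pulled back and Taylor expanded in the matrix positions, and the commutator terms required by T-duality are understood \cite{tvr,rm}. It is useful to treat $\kappa$ and $T$ as independent and to define
\begin{equation}\label{radii}
R_o^4=\frac{N}{2\pi^2T},\qquad R_c^4=\frac{\kappa^2NT}{2\pi^3}.
\end{equation}
Both equal $R^4$ when $\kappa^2T^2=\pi$.

We take two facts from the literature. First, the symmetrized trace gives the order $\alpha'^2$ term of the open superstring action, and this term has a completion with sixteen supersymmetries \cite{brs,at}. Second, at lowest order the $\ell$-th partial wave of the dilaton couples to a single-trace operator $\cO_\ell$ of dimension $\ell+4$, which reproduces $P^{(0)}_\ell$ \cite{ktv}. This operator lies in the half-BPS multiplet of $\tr Z^p$, where $Z=(X^1+iX^2)/\sqrt2$ is a complex combination of the transverse scalars \cite{ktv,rvr}.

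Let us first organize the states. Fix the momentum $k$ along the brane, with $-k^2=\omega^2>0$. The sixteen unbroken supercharges then form a Clifford algebra whose irreducible module has dimension 256. A unitary representation of this algebra together with $SO(3)\times SO(6)$ is the Clifford module tensored with a space of Clifford vacua. Let $\cM_\ell$ be the irreducible representation whose vacua are spinless and form a traceless symmetric $SO(6)$ tensor of rank $\ell$.

For each direction of the transverse momentum, the 256 polarizations of a bulk particle form one Clifford module. Its vacuum is the complex dilaton, which has the extreme charge under the $U(1)$ of type IIB supergravity that rotates the supercharges. The one-particle bulk states therefore contain each $\cM_\ell$ exactly once, and the $\ell$-th partial wave of the dilaton lies in $\cM_\ell$.

On the brane, let $J$ be the $SO(6)$ generator under which $Z$ has unit charge. The state created by $\tr Z^p$ is spinless, has highest $SO(6)$ weight, and is annihilated by the eight supercharges that raise $J$. It is thus a highest weight vector in a unitary representation, and generates an irreducible one. Since the Clifford module contributes 2 to the largest value of $J$, this is $\cM_{p-2}=\cM_\ell$. It contains the state created by $\cO_\ell$.

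Now consider the corrections of relative order $\omega^4$. We take $N\to\infty$ at fixed $gN$ and $\alpha'$, and then expand in $gN$ and $\omega$. Yang--Mills loops by themselves give neither powers nor logarithms of $\omega$, because $\cO_\ell$ has a protected dimension. A quartic DBI vertex costs a factor $1/T$. An additional boundary, joined to the diagram by closed string lines, costs $\kappa^2T$. Each of these is of order $g\alpha'^2$, so it carries $\omega^4$ and survives only if accompanied by a factor $N$. Two such insertions, or a closed string loop, carry $\omega^8$.

An additional boundary gives the factor $N$ only if it has no open strings on it, so that it represents the tension $NT$. Otherwise the final state is a double trace, whose overlap with $\cO_\ell$ is of order $1/N$. Final states containing both a closed string and open strings are also suppressed at large $N$. Four kinds of terms remain at order $gN\alpha'^2\omega^4$:
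\begin{enumerate}
\item[(a)] one quartic DBI vertex in a loop;
\item[(b)] a closed string emitted by the tension which meets the incoming dilaton at a bulk vertex;
\item[(c)] a closed string emitted by the tension which returns directly to the brane;
\item[(d)] corrections to the operator to which the dilaton couples, dressed with Yang--Mills loops.
\end{enumerate}

In (c) the closed string has no momentum along the brane, and its transverse momentum $q$ is not conserved at either end. It therefore contributes a separate factor $\int d^6q\,({\rm polynomial})/q^2$. This is a pure power divergence, independent of $\omega$. We discard power divergences throughout, as dimensional regularization does.

In (d), the dilaton coupling in (\ref{dbi}) has an expansion $\cO_\ell+\alpha'^2\cO'_\ell+\dots$ in even powers of $\alpha'$. This is because the square root is even in the ten dimensional field strength, and because the $SO(6)$ traces in the Taylor series involve pairs of scalars. The operator $\cO'_\ell$ has classical dimension $\ell+8$, and the cross term $\langle\cO_\ell\,\cO'_\ell\rangle$ is to be evaluated in the conformal theory. Only the descendant $\Box^2\cO_\ell$ contained in $\cO_\ell'$ contributes to it, whatever the coupling. The result is a pure power $\omega^4$ relative to the leading term (compare \cite{ghkk}).

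Thus $\log\omega$ arises only from (a) and (b). In both, Yang--Mills vertices would raise the order in $gN$ and may be omitted. Note that (b) contains a supergravity vertex. Such diagrams were dropped in the limit $g\to0$ in \cite{dgks}, but this one is proportional to $\kappa^2NT\sim R^4$ and survives.

\section{The logarithm from the DBI action}

Let $\Psi(k_1,\dots,k_p)$ be the amplitude for $\cO_\ell$ to create $p$ free massless quanta. Up to the normalization of the bulk wave, $P_\ell$ is the phase space norm $\langle\Psi,\Psi\rangle$. The first order correction $\delta\Psi$ is a sum of bubble diagrams, in which two lines leave the operator, meet at the quartic vertex and emerge as particles $i$ and $j$. The other contractions are scaleless or change the number of particles, and do not interfere with $\Psi$.

Each bubble is a massless one-loop integral with a polynomial numerator. After subtraction it consists of a term in $\log(-s_{ij}/\mu_o^2)$, where $s_{ij}=-(k_i+k_j)^2$, and a polynomial. The coefficient of the logarithm is fixed by the two-particle cut. Write the tree level S-matrix of the quartic vertex as $1+i\cT$, with $\cT=\sum_{i<j}\cT_{ij}$. The absorptive part of the bubble is $\frac12\cT_{ij}\Psi$, so
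\begin{equation}\label{bubble}
\delta\Psi=-\frac1{2\pi}\sum_{i<j}\log\Big(\frac{-s_{ij}-i0}{\mu_o^2}\Big)\,\cT_{ij}\Psi+{\rm polynomial}.
\end{equation}
All the $s_{ij}$ scale as $\omega^2$. Hence, up to a term in $\omega^4$ with no logarithm,
\begin{equation}\label{openlog}
\frac{\delta P_\ell}{P_\ell^{(0)}}\bigg|_{(a)}=-\frac4\pi\,\delta_o\log\frac\omega{\mu_o},
\qquad
2\delta_o\equiv\frac{\langle\Psi,\cT\Psi\rangle}{\langle\Psi,\Psi\rangle}.
\end{equation}

The operator $\cT$ commutes with the free supercharges and with $SO(3)\times SO(6)$. By Schur's lemma its expectation value is the same in every state of the irreducible multiplet $\cM_\ell$. We may therefore compute $\delta_o$ in the state created by $\tr Z^p$. This removes the need for the fermion and gauge field terms in both $\cO_\ell$ and the vertex.

Normalize the scalars canonically, with $\tr t^at^b=\delta^{ab}$. Keeping only $Z$ and $\bar Z$, the action (\ref{dbi}) is $-T\,\str\sqrt{\det(1+M)}$ with $M_{\mu\nu}=T^{-1}(\partial_\mu Z\partial_\nu\bar Z+\partial_\nu Z\partial_\mu\bar Z)$. The quadratic part of the square root is $\frac18(M^\mu{}_\mu)^2-\frac14M_{\mu\nu}M^{\mu\nu}$, which gives
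\begin{equation}
\mathcal{L}_4=\frac1{2T}\,\str\big(\partial_\mu Z\,\partial^\mu Z\;\partial_\nu\bar Z\,\partial^\nu\bar Z\big).
\end{equation}
The amplitude for $Z^cZ^d\to Z^aZ^b$ is then $s^2d^{abcd}/2T$, where $d^{abcd}=\str(t^at^bt^ct^d)$. It does not depend on the scattering angle, and the wave function of $\tr Z^p$ does not depend on the momenta. The two-body phase space integral gives $1/8\pi$, and there is a factor $1/2$ for identical particles. So on this state
\begin{equation}\label{Tij}
\cT_{ij}=\frac{s_{ij}^2}{32\pi T}\,d_{ij},
\qquad
2\delta_o=\frac{\langle s_{12}^2\rangle\,\langle\cD\rangle}{32\pi T},
\qquad \cD=\sum_{i<j}d_{ij},
\end{equation}
where $d_{ij}$ is the tensor $d^{abcd}$ acting on the colour indices of particles $i$ and $j$.

Let us compute the colour factor. On polynomials in $Z$ we have $\cD=\frac12d^{abcd}Z^aZ^b\partial_c\partial_d$. We use
\begin{align}
\partial_c\partial_d\,\tr Z^p&=p\sum_{m=0}^{p-2}\tr(t^cZ^mt^dZ^{p-2-m}),\nonumber\\
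d^{abcd}Z^aZ^b&=\tfrac13\,\tr\big(t^ct^dZ^2+t^cZ^2t^d+t^cZt^dZ\big),
\end{align}
and the $U(N)$ identity $\tr(t^cAt^dB)\,\tr(t^cCt^dD)=\tr(BC)\,\tr(DA)$. With the notation $z_m=\tr Z^m$ and $z_0=N$ the result is
\begin{equation}\label{colour}
\cD\,z_p=\frac p6\sum_{m=0}^{p-2}\big(z_{m+2}\,z_{p-2-m}+z_m\,z_{p-m}+z_{m+1}\,z_{p-1-m}\big).
\end{equation}
Exactly two terms contain $z_0$. The others are double traces, whose overlap with $z_p$ is of order $1/N$. Thus
\begin{equation}\label{Dav}
\langle\cD\rangle=\frac{Np}3\,\big(1+O(N^{-2})\big).
\end{equation}

It remains to average $s_{12}^2$ over $p$-body phase space. For a future timelike vector $\beta$, with $y=-\beta^2$,
\begin{equation}
\int\frac{d^3k}{(2\pi)^3\,2|{\bf k}|}\,e^{\beta\cdot k}=\frac1{4\pi^2y}.
\end{equation}
The Laplace transform of $m$-body phase space is therefore $(4\pi^2y)^{-m}$. Inserting the invariant mass squared of these $m$ particles amounts to applying the wave operator in $\beta$, which sends $y^{-m}$ to $4m(m-1)y^{-m-1}$. Two insertions of $s_{12}$ thus multiply the $p$-body transform by $8\cdot24/y^2$. Two insertions of the total invariant mass squared multiply it by $4p(p-1)\cdot4(p+1)p/y^2$. As functions of the total momentum the two weighted volumes are Lorentz invariant and homogeneous of the same degree. They are therefore proportional, and their ratio is that of their transforms:
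\begin{equation}\label{moment}
\langle s_{12}^2\rangle=\frac{12\,\omega^4}{p^2(p^2-1)} .
\end{equation}
Substituting (\ref{Dav}) and (\ref{moment}) in (\ref{Tij}) we find
\begin{equation}\label{do}
\delta_o=\frac{N\omega^4}{16\pi T\,p(p^2-1)}=\frac{\pi(\omega R_o)^4}{8p(p^2-1)} .
\end{equation}

There are two checks against calculations done with gauge fields. For $p=2$ and large $N$, (\ref{openlog}) gives $-\frac1{12}(\omega R_o)^4\log\omega$, the value reported in \cite{rvr}. For $p=2$ and $N=1$, (\ref{colour}) gives $\cD=1$ and we get $-\frac18(\omega R_o)^4\log\omega$, the value found in \cite{ghkk}.

\section{The logarithm from the brane tension}

We turn to diagram (b). The stress tensor of the branes is $-NT\eta_{\mu\nu}\delta^6$, and the Green function of the transverse Laplacian is $1/4\pi^3r^4$. The linearized Einstein equations in harmonic gauge then give
\begin{equation}
h_{\mu\nu}=-\frac{R_c^4}{2r^4}\,\eta_{\mu\nu},\qquad h_{IJ}=\frac{R_c^4}{2r^4}\,\delta_{IJ}.
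\end{equation}
The tension term also sources the five-form, but the dilaton does not couple to it. Nor does (\ref{dbi}) contain a term involving the dilaton without $f$ or $B$. So to this order the incoming wave obeys $(\nabla_\perp^2+\omega^2+\omega^2R_c^4/r^4)\phi=0$, with no source on the brane. Write the $\ell$-th partial wave as $r^{-2}u(\rho)$, where $\rho=\omega r$, and put $\epsilon=(\omega R_c)^4$. Then
\begin{equation}\label{radial}
u''+\frac{u'}\rho+\Big(1-\frac{p^2}{\rho^2}\Big)u=-\frac{\epsilon}{\rho^4}\,u .
\end{equation}

Diagram (b) is the first Born approximation to this equation. In terms of the outgoing Hankel function $H_p=J_p+iY_p$ it is
\begin{equation}\label{born}
u=J_p(\rho)+\frac{i\pi\epsilon}2\Big[H_p(\rho)\int_0^\rho\frac{dx}{x^3}\,J_p(x)^2+J_p(\rho)\int_\rho^\infty\frac{dx}{x^3}\,H_p(x)J_p(x)\Big].
\end{equation}
Both integrals converge, since $p\ge2$. At large $\rho$ the incoming wave is unchanged and the outgoing wave is multiplied by $1+2i\delta_c$, where
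\begin{equation}\label{dc}
\delta_c=\frac{\pi\epsilon}2\int_0^\infty\frac{dx}{x^3}\,J_p(x)^2=\frac{\pi(\omega R_c)^4}{8p(p^2-1)} .
\end{equation}
The integral is a case of the Weber--Schafheitlin formula.

The coupling to $\cO_\ell$ picks out the coefficient of $r^\ell$ in $\phi$ at the brane, that is, the coefficient of $\rho^p$ in $u$. The power series of the Bessel functions give
\begin{equation}
J_p(x)Y_p(x)=-\frac1{\pi p}\Big[1+\frac{x^2}{2(p^2-1)}+O(x^4\log x)\Big].
\end{equation}
The $x^2$ term produces a logarithm in the second integral of (\ref{born}). The first integral produces none before order $\rho^{3p-2}$. Hence
\begin{equation}\label{small}
u=\frac{\rho^p}{2^pp!}\Big[1+\epsilon\Big(\frac a{\rho^2}+a'-\frac{\log\rho}{4p(p^2-1)}\Big)+O(\rho^2\log\rho)\Big],
\end{equation}
where $a$ and $a'$ are pure numbers. The term in $a$ is a power divergence. We subtract the logarithmic divergence at $r=1/\mu_c$. The amplitude is then multiplied by $1-\frac2\pi\delta_c\log(\omega/\mu_c)$, apart from a term in $\omega^4$ with no logarithm, and
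\begin{equation}\label{closedlog}
\frac{\delta P_\ell}{P_\ell^{(0)}}\bigg|_{(b)}=-\frac4\pi\,\delta_c\log\frac\omega{\mu_c}.
\end{equation}
Equations (\ref{openlog}), (\ref{do}), (\ref{dc}) and (\ref{closedlog}) establish (\ref{main}) and (\ref{phases}).

\section{Absorption and the location of the brane}

For D3-branes $R_o=R_c=R$, and (\ref{main}) becomes
\begin{equation}\label{sum}
\frac{P_\ell}{P_\ell^{(0)}}=1-\frac{(\omega R)^4}{(\ell+1)(\ell+2)(\ell+3)}\,\log\frac{\omega}{\sqrt{\mu_o\mu_c}}+\dots
\end{equation}
The coefficient does not depend on the subtraction scales, and it is $b_\ell$ for every $\ell$.

The agreement is not special to the dilaton. In both descriptions the absorption probability is an operator on one-particle bulk states which commutes with the unbroken symmetries. It is therefore a constant on each $\cM_\ell$, and (\ref{sum}) agrees with supergravity for every massless bulk field. This includes the non-minimally coupled fields, about which a doubt was raised in \cite{da}.\footnote{The fixed scalar of \cite{ghkk} couples to the dimension eight operator and lies in $\cM_2$. Indeed eq.~(21) of that paper gives $\pi^2(\omega R/2)^{16}/5184$ for the D3-brane, which is $P_2^{(0)}$. Its logarithmic coefficient is therefore $-1/60$.}

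Let us now place the brane at a radius $r_*$, where it stands in for the region $r<r_*$. The bulk integrals then stop at $r_*$, so $\mu_c=1/r_*$. The relation $r=R^2X$ between the radius and the gauge theory scale \cite{jm,da} gives $\mu_o=r_*/R^2$, up to a constant factor. From (\ref{main}), with power divergences removed as before,
\begin{equation}\label{flow}
r_*\frac{\partial}{\partial r_*}\log P_\ell=\frac4\pi\,(\delta_o-\delta_c)
=\frac{N\omega^4}{4\pi^3T\,p(p^2-1)}\,\big(\pi-\kappa^2T^2\big).
\end{equation}
One could always cancel such a term by letting the coupling to $\Box^2\cO_\ell$ run with $\log r_*$, as in the holographic Wilsonian renormalization group \cite{hp,flr}. Equation (\ref{flow}) says that no such running is needed if and only if $\kappa^2T^2=\pi$. To this order, then, the assumption of \cite{da} holds for the absorption probabilities, and it is equivalent to Polchinski's value of the tension. Moreover $\sqrt{\mu_o\mu_c}=1/R$, so the logarithm in (\ref{sum}) has the same argument as the one in (\ref{sugra}).

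The geometry shows why the DBI loop had to give one half. In the full three-brane background the radial equation is (\ref{radial}) with $R_c=R$, and it is invariant under $r\to R^2/r$ \cite{ghkk}. The outer region supplies $\log(\omega r_*)$, and by this symmetry the throat supplies $\log(\omega R^2/r_*)$ with the same coefficient. The gauge theory replaces only the throat. The outer region is present in both descriptions.

For the s-wave we can also remove the restriction to large $N$. Consider the amplitude for a dilaton to turn into two gauge bosons, which at lowest order comes from the coupling $\frac T2\phi\,\tr|f|^2$, with $|f|^2=\frac12f_{\mu\nu}f^{\mu\nu}$. For $p=2$, (\ref{colour}) reads $\cD z_2=\frac{2N}3z_2+\frac13z_1^2$. By supersymmetry the same colour operator acts on the gauge bosons. So (\ref{bubble}) and (\ref{Tij}) give a correction
\begin{equation}\label{openN}
\frac T2\,\phi\;\frac{(\omega R_o)^4}{24}\log\frac{\mu_o}\omega\;\Big[\tr|f|^2+\frac1{2N}|\tr f|^2\Big].
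\end{equation}

On the closed string side we need all diagrams with two boundaries. If the incoming dilaton ends on one of them, that boundary must carry a gauge boson. The closed string joining the boundaries then has null or zero momentum along the brane, and the diagram is scaleless. Otherwise the dilaton ends on a bulk cubic vertex. With both gauge bosons on one boundary we have diagram (b), which gives the first term of (\ref{openN}) with $R_c,\mu_c$ in place of $R_o,\mu_o$.

There remains the case of one gauge boson on each boundary. The brane couples $\tr f$ linearly to $B$, and its dual $\tr\tilde f$ to the Ramond--Ramond two-form $C$, each with strength $T$. An on-shell plane wave therefore produces the fields
\begin{equation}
B=-\frac{R_c^4}{Nr^4}\,\tr f,\qquad C=\pm\frac{R_c^4}{Nr^4}\,\tr\tilde f .
\end{equation}
The two-forms $\tr f$ and $\tr\tilde f$ are closed, and $|\tr\tilde f|^2=-|\tr f|^2$. The bulk Lagrangian $-\frac1{4\kappa^2}(e^{-\phi}|dB|^2+e^{\phi}|dC|^2)$ then gives the vertex
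\begin{equation}
\frac{\phi}{4\kappa^2}\big(|dB|^2-|dC|^2\big)=\frac{8R_c^8}{\kappa^2N^2}\,\frac{\phi}{r^{10}}\,|\tr f|^2 .
\end{equation}
The incoming wave has the profile $8J_2(\rho)/\rho^2=1-\rho^2/12+\rho^4/384-\dots$, and the measure is $\pi^3r^5dr$. The logarithm comes from the $\rho^4$ term and equals
\begin{equation}
\frac{\pi^3R_c^8\,\omega^4}{48\kappa^2N^2}\log\frac{\mu_c}\omega\;\phi\,|\tr f|^2
=\frac T2\,\phi\;\frac{(\omega R_c)^4}{24}\log\frac{\mu_c}\omega\;\frac1{2N}|\tr f|^2 .
\end{equation}
This is the second term of (\ref{openN}), again with $R_c,\mu_c$ in place of $R_o,\mu_o$. Both colour structures therefore match, and $\log r_*$ cancels for every $N$ under the same condition $\kappa^2T^2=\pi$. The overlap of $z_1^2$ with $z_2$ is $1/N$, so these terms multiply the rate into two gauge bosons by
\begin{equation}
1-\frac16\Big(1+\frac1{2N^2}\Big)(\omega R)^4\log(\omega R).
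\end{equation}
The factor $3/4$ of \cite{ghkk} is thus the product of $3/2$, from setting $N=1$, and $1/2$, from omitting the closed strings.

Finally let us see what follows for the gauge theory at strong coupling. Here we make the assumptions of \cite{rvr}: the leading deformation is a protected operator of dimension eight, and the three-point functions of half-BPS multiplets do not depend on the coupling \cite{lmrs}. Intriligator \cite{ki} pointed out that the deformation might have a double-trace part. We therefore replace $d^{abcd}$ by
\begin{equation}
c\;\str(t^at^bt^ct^d)+\frac{c'}N\big(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}\big),
\end{equation}
where the DBI values are $c=1$ and $c'=0$. The new term adds
\begin{equation}
\frac{c'}{2N}\Big[p\,z_2\sum_{m=0}^{p-2}z_mz_{p-2-m}+2p(p-1)\,z_p\Big]
\end{equation}
to $\cD z_p$. Its expectation value is $c'N$ at leading order for $p=2$, and of order $1/N$ for $p>2$. The phase $\delta_c$ depends only on the tension. Hence the coefficient of the logarithm at large $N$ is
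\begin{equation}
\tfrac12\Big(1+c+\tfrac32\,c'\,\delta_{\ell0}\Big)\,b_\ell .
\end{equation}
Agreement with supergravity for $\ell>0$ forces $c=1$, and the s-wave then forces $c'=0$. Under the stated assumptions the deformation at strong coupling is the single-trace DBI term with its tree level coefficient. The value $c=2$ inferred in \cite{rvr} is what one gets by leaving out the first term in the bracket.

\section{Discussion}

We have computed the coefficient of $\omega^4\log\omega$ in the absorption probability of D3-branes from the sum of the supergravity and DBI actions in flat space. At large $N$ and leading order in $gN$ it equals the supergravity coefficient for every partial wave and every massless field. Half of it comes from the quartic DBI vertex and half from the tension. This removes the discrepancy found in \cite{ghkk,rvr}, and makes the qualitative claim of \cite{da} about the higher DBI terms exact at the first order where it can be tested. The equality of the two halves makes the logarithm independent of the location of the brane, and for the s-wave we have checked it at finite $N$. It resembles the agreement between open and closed string channels found for brane interactions in \cite{dkps}.

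The limits of the result should be stated. Independence of the location has been shown for the logarithmic term at order $R^4$, and not for the full effective action. For $\ell>0$ it concerns the total probability. The loop (\ref{bubble}) also mixes $\cO_\ell$ with operators outside its multiplet, which drop out of $P_\ell$ but not out of exclusive amplitudes. We have not computed the term in $\omega^4$ without a logarithm, which depends on local couplings, nor the terms of order $(\omega R)^8$, where unprotected operators can contribute. The statement about $c$ and $c'$ at strong coupling rests on the assumptions given with it, while (\ref{main}) does not.

\end{document}
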